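# Optimal error terms and a full asymptotic expansion in Bertini's theorem over finite fields

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix a finite field $\mathbb F_q$ of characteristic $p$, a smooth subscheme $X\subset\mathbb P^n$ of pure dimension $m\ge1$, and a closed subscheme $Z\subset\mathbb P^n$ with ideal sheaf $\mathcal I$. Let $f$ be uniformly distributed in $I_d=H^0(\mathcal I(d))$, and put
$$\operatorname{Sing}f=\{x\in X: f|_X\in\mathfrak m_x^2\},\qquad \pi_d(Y)=\Pr(Y\cap \operatorname{Sing}f=\emptyset),\qquad \pi_d=\pi_d(X).$$
Thus $\pi_d$ is the probability that $X\cap\{f=0\}$ is smooth of dimension $m-1$.

Let $V=X\cap Z$ and $V_e=\{x\in V:\dim\Omega_V\otimes\kappa(x)=e\}$. The *strata* are $X\setminus V$, on which we set $\rho=m+1$, and the $V_e$, on which we set $\rho=m-e$. A nonempty stratum is *bad* if its dimension is at least $\rho$. For closed points $P$ and subsets $Y\subset X$ put
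$$u_P=q^{-\rho(P)\deg P},\qquad \mathfrak S(Y)=\prod_{P\in Y}(1-u_P).$$

### Previous results

Gunther [G, Theorem 1.1] and, independently, Wutz [Wu] proved that if no stratum is bad, then
$$\pi_d\longrightarrow\mathfrak S(X)=\frac1{\zeta_{X\setminus V}(m+1)\prod_e\zeta_{V_e}(m-e)},$$
and that $\pi_d\to0$ otherwise. The cases where $Z=\emptyset$ or $V$ is smooth are due to Poonen [P1, P2]. Later work [GK, Be, AB] establishes densities for more general local conditions.

The best rate of convergence that I know for general $X$ is that of Bucur and Kedlaya [BK]. For $Z=\emptyset$ their error term is $O(d^{-1/m}+d^mq^{-d/\max(m+1,p)})$.

More is known in the Grothendieck ring of varieties. For projective $X$ and $Z=\emptyset$, Banerjee [Ba] improved the rate in Vakil and Wood's motivic analogue [VW]. He also showed that the leading motivic error for projective space comes from plane cubics. Point counting is not continuous in that setting, and he left the corresponding statement over $\mathbb F_q$ as a question [Ba, §1].

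### New results

Throughout, $d$ is large, and $\tilde O$ denotes an upper bound up to a fixed power of $d$. Constants may depend on $q$, $X$, $Z$ and other fixed data. Unlike [BK], we make no claim of uniformity in $q$.

**Theorem A (optimal rate).** *Suppose no stratum is bad. Let $\theta$ be the minimum of $(m+1)/2$ and the numbers $m-e$ for which $\dim V_e\ge1$. Then*
$$\pi_d=\mathfrak S(X)+\tilde O(q^{-\theta d}).$$
*With the same error, the probability of exactly $\ell$ singular geometric points is the coefficient of $x^\ell$ in $\prod_P(1-u_P+u_Px^{\deg P})$.*

*For every $q$, every $m$, and every possible value of $\theta$, there is a pair $(X,Z)$ with $|\pi_d-\mathfrak S(X)|\gg q^{-\theta d}$.*

This sharpens both main theorems of [G]. For projective $X$ there is further cancellation, and we obtain a point-counting formula of the kind Banerjee asked for.

**Theorem B (the secondary term).** *Let $X$ be projective and $Z=\emptyset$. Then*
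$$\pi_d=\zeta_X(m+1)^{-1}+\tilde O(q^{-(6m+3)d/4}).$$
*If $m\ge2$, then more precisely*
$$\zeta_X(m+1)\,\pi_d=1+\sum_E\zeta_E(m+1)\sum_{s\ge3d/2}\frac{M_E(s)\,\nu_E(s)}{q^{(m+1)s}}+\tilde O(q^{-(6m+4)d/4}).$$
*Here $E$ runs over the smooth plane cubics in $X$ defined over $\mathbb F_q$, and $\sum_s M_E(s)t^s=1/Z_E(t)$. The weight $\nu_E(s)$ is $q^{2s-3d}-1$ if $2s>3d$, and $(q-1)\,\#\mathrm{Pic}^0(E)[2]/\#\mathrm{Pic}^0(E)$ if $2s=3d$.*

*For $X=\mathbb P^m$ with $m\ge2$, and for every $q$, the difference $\pi_d-\zeta_X(m+1)^{-1}$ is not $o(q^{-(6m+3)d/4})$.*

For plane curves, for example, the exact exponential rate is $q^{-15d/4}$.

Both theorems come from a complete expansion. A *curve in $X$* is an integral one-dimensional closed $\mathbb F_q$-subscheme $C\subset X$. Its degree is that of its closure $\bar C\subset\mathbb P^n$. Let $\rho_C$ be the value of $\rho$ at its generic point. Put $\lambda_C=1$ if $C\subset V$ and $\lambda_C=1/2$ otherwise. When no stratum is bad, define for each finite set $\mathcal A$ of curves
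$$w(\mathcal A)=\sum_{C\in\mathcal A}(\rho_C-\tfrac12)\lambda_C\deg C,\qquad 
\eta_d(\mathcal A)=\sum_{\mathcal B\subset\mathcal A}(-1)^{|\mathcal A\setminus\mathcal B|}\frac{\pi_d(\bigcup\mathcal B)}{\mathfrak S(\bigcup\mathcal B)}.$$
In particular $\eta_d(\emptyset)=1$. Since $\rho_C\ge2$ and $\rho_C\lambda_C\ge\theta$,
$$w(\mathcal A)\ge\tfrac34\,\theta\sum_{C\in\mathcal A}\deg C.\tag{1}$$
There are only finitely many curves of bounded degree, since their closures are cut out by $\mathbb F_q$-forms of bounded degree. An *exponential polynomial* is a finite sum $\sum_j P_j(d)\alpha_j^d$ with $P_j\in\mathbb C[d]$ and $\alpha_j\in\mathbb C^\times$.

**Theorem C (full expansion).** *For all $X$ and $Z$, the series $\sum_d\pi_dz^d$ extends meromorphically to $\mathbb C$. If no stratum is bad, each $\eta_d(\mathcal A)$ is, for large $d$, an exponential polynomial of size $\tilde O(q^{-w(\mathcal A)d})$, and for every $A>0$*
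$$\frac{\pi_d}{\mathfrak S(X)}=\sum_{w(\mathcal A)<A}\eta_d(\mathcal A)+\tilde O(q^{-Ad}).$$

**Theorem D (the density zero case).** *If some bad stratum has dimension $k\ge1$, then $\pi_d\le\exp(-\gamma d^k)$ for some $\gamma>0$ and all large $d$. The order $d^k$ is optimal for every $1\le k<m$.*

If $\rho=0$ somewhere, as on a bad stratum of dimension zero, then $\pi_d=0$. We therefore assume $\rho\ge1$ everywhere.

**Method.** We remove the finitely many curves of degree below a large bound. On the complement, a Brun-type sieve and Poonen's decoupling argument give an error $q^{-Ad}$ with $A$ as large as we like. On the removed curves we compute exactly, using Riemann–Roch and Weil's theorem. Banerjee [Ba] also uses the principle that interpolation fails only along curves of low degree.

**Notation.** For a finite set $D$ of closed points, write $\deg D=\sum_{P\in D}\deg P$, $\mu(D)=(-1)^{|D|}$ and $u_D=\prod_{P\in D}u_P$. We write $h_W$ for the Hilbert function of $W$, and $[\,\cdot\,]$ for the indicator of an event. The letter $c$ denotes constants independent of $d$.

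## 2. Local equations

Since $\mathbb F_q$ is perfect, $\operatorname{Sing}f$ is the closed set where $f|_X$ and its differential vanish. For a closed point $P\in X$, let $Q_P$ be the image of $\mathcal I$ in $\mathcal O_{X,P}/\mathfrak m_P^2$. If $P\in V$, this is the kernel of $\Omega_X\otimes\kappa(P)\to\Omega_V\otimes\kappa(P)$. Hence $\#Q_P=u_P^{-1}$ in all cases.

The next lemma is a form of Poonen's decoupling [P1, Lemma 2.6].

**Lemma 1.** *Each stratum is a finite union of integral locally closed sets $U$, each in a standard chart $\mathbb A^n$, such that $U\cap\operatorname{Sing}f$ has the same distribution as the common zero set in $U$ of*
$$F_i=a_i+vg_i^b\qquad(1\le i\le\rho).$$
*Here $v$ is a fixed polynomial without zeros on $U$; $b=1$ if $U\subset V$ and $b=p$ otherwise; $a=(a_i)$ is a random tuple of polynomials of degree at most $d+c$; the $g_i$ are uniform among polynomials of degree at most $(d-c)/b$; and $a,g_1,\dots,g_\rho$ are independent.*

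*Proof.* Work locally on the stratum and dehomogenize. Let $f_0$ be uniform in $I_d$.

On $V_e$, choose $h_1,\dots,h_\rho$ in the ideal of $Z$ whose differentials on $X$ are independent along $U$. Then $f=f_0+\sum g_ih_i$ is uniform in $I_d$. At each point of $U$, the differential $df_0$ lies in the span of the $dh_i$. Cramer's rule gives $df_0=\sum(a_i/v)\,dh_i$ on $U$, and hence $df=\sum(a_i/v+g_i)\,dh_i$.

Off $V$, choose $h$ in the ideal of $Z$ without zeros on $U$, and étale coordinates $x_1,\dots,x_m$. Put
$$f=f_0+h\Big(g_{m+1}^p+\sum_{i\le m}x_ig_i^p\Big),\qquad \phi=f/h,\qquad\phi_0=f_0/h.$$
The singular locus is the common zero set of the functions $\partial_i\phi=\partial_i\phi_0+g_i^p$ and
$$\phi-\sum x_i\partial_i\phi=\phi_0-\sum x_i\partial_i\phi_0+g_{m+1}^p.$$
Clear the fixed denominators. ∎

## 3. Reduction to finitely many curves

For an integer $B\ge1$, let $\Gamma_B$ be the union of the finitely many integral $\mathbb F_q$-curves in $\mathbb P^n$ of degree less than $4nB$.

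**Lemma 2.** *For $t$ large in terms of $n$ and $B$, every finite set $D$ of closed points outside $\Gamma_B$ satisfies $h_D(t)\ge\min(\deg D,Bt)$.*

*Proof.* Suppose $h_D(t)<Bt$. Put $j=\lfloor t/n\rfloor$, and let $Y$ be the common zero set of the degree $j$ forms vanishing on $D$. Each integral component $W$ of $Y$ has $h_W(j)\le h_D(j)<Bt$.

If $\dim W\ge2$, then $h_W(j)\ge\binom{j+2}2$. If $W$ is a curve, a general geometric hyperplane section gives $h_W(j)\ge\sum_{i=0}^j\min(i+1,\deg W)$. So for large $t$ every positive-dimensional component of $Y$ lies in $\Gamma_B$, and the points of $D$ are isolated in $Y$.

We separate these points with the classical Bezoutian. Work over $\overline{\mathbb F}_q$, in an affine chart containing $D$, and fix $x^0\in D$. Choose $G_1,\dots,G_n$ of degree at most $j$ which vanish on $D$ and have $x^0$ as an isolated common zero. Write
$$G_i(x)-G_i(y)=\sum_la_{il}(x,y)(x_l-y_l),\qquad\deg a_{il}<j,\qquad\Delta=\det(a_{il}).$$
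Let $R=\mathcal O_{\mathbb A^n,x^0}/(G_1(y),\dots,G_n(y))$. By Wiebe's theorem (see [BH, §2.3]), the determinant expressing a system of parameters in terms of a regular system of parameters generates the socle of the quotient. Thus $\Delta(x^0,y)\ne0$ in $R$.

For any other $x^1\in D$, Cramer's rule gives $(x^1_l-y_l)\Delta(x^1,y)=0$ in $R$ for all $l$. Some $x_l^1-y_l$ is a unit of $R$, so $\Delta(x^1,y)=0$ in $R$.

Applying a suitable linear functional on $R$ to $\Delta(x,y)$ gives a polynomial in $x$, of degree at most $t$, that vanishes at all geometric points of $D$ except $x^0$. Hence $h_D(t)=\deg D$. ∎

**Proposition 3.** *Suppose all bad strata have dimension at most one. Let $A>0$ and $B\ge5pA$. Let $T$ be the union of $X\cap\Gamma_B$ and the closures in $X$ of the bad strata. Then*
$$\pi_d=\pi_d(T)\,\mathfrak S(X\setminus T)+O(q^{-Ad}).$$

*Proof.* Put $r=\lceil2Ad\rceil$.

*Independence.* Let $\mathcal J=\mathcal I\cdot\mathcal I_{\bar T}^2$ and $J_d=H^0(\mathcal J(d))$. The set $T\cap\operatorname{Sing}f$ depends only on $f$ modulo $J_d$. Choose $c$ with $\mathcal J(c)$ globally generated, and put $t=\lfloor(d-c-1)/2\rfloor$.

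Let $D\subset X\setminus T$ have degree at most $2r$, so that $\deg D\le Bt$. Extend scalars to $\overline{\mathbb F}_q$. By Lemma 2, for each geometric point $x$ of $D$ there is a degree $t$ form $G_x$ that is nonzero at $x$ and zero at the other points. The space $G_x^2J_{d-2t}$ maps onto $Q_x$ and maps to zero at the other points. Therefore $J_d\to\bigoplus_{P\in D}Q_P$ is surjective, and
$$\Pr(D\subset\operatorname{Sing}f\mid f\bmod J_d)=u_D.\tag{2}$$

*Points of degree at most $r$.* If $S$ is a finite set of such points, then
$$\Big|[S=\emptyset]-\sum_{D\subset S,\ \deg D\le r}\mu(D)\Big|\le\#\{D\subset S:r<\deg D\le2r\}.$$
Indeed, if $P_0\in S$, the terms $D$ and $D\cup\{P_0\}$ cancel unless their degrees lie on opposite sides of the cutoff.

Since $X\setminus T$ meets no bad stratum, the sum of $u_P$ over its points of degree $j$ is $O(q^{-j})$. Hence
$$\sum_{D\subset X\setminus T,\ \deg D>r}u_D\le q^{-r/2}\prod_{P\notin T}(1+u_Pq^{\deg P/2})\ll q^{-r/2}.$$
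Let $S$ be the set of singular points outside $T$ of degree at most $r$. By (2), the probability that both $S$ and $T\cap\operatorname{Sing}f$ are empty is $\pi_d(T)\mathfrak S(X\setminus T)+O(q^{-r/2})$.

*Points of degree greater than $r$.* Take $U$ from Lemma 1 in a stratum that is not bad, so $\dim U<\rho$. Suppose all $F_i$ vanish at some $P\in U\setminus T$ with $\deg P>r$. Choose a chain
$$U=W_0\supset W_1\supset\dots\supset W_\rho\ni P,$$
where $W_i$ is an irreducible component of $W_{i-1}\cap\{F_i=0\}$. The dimension cannot drop at every step, so some $F_i$ vanishes on $W_{i-1}$.

Given $a,g_1,\dots,g_{i-1}$, Bézout's inequality leaves $O(d^m)$ candidates for $W_{i-1}$. In each candidate that contains a point outside $T$ of degree greater than $r$, fix one such point $P'$. The equation $F_i(P')=0$ determines $g_i(P')$. By Lemma 2 its probability is at most
$$q^{-h_{P'}(\lfloor(d-c)/b\rfloor)}\le q^{-r}.$$
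These points therefore contribute $O(d^mq^{-r})=O(q^{-Ad})$. ∎

## 4. One curve

Let $C$ be a curve in $X$ of degree $\delta$, with generic point $\xi$. Write $\rho=\rho_C$ and $\lambda=\lambda_C$.

Let $\mathcal F$ be the image of $\mathcal I$ in the constant sheaf $\mathcal O_{X,\xi}/\mathfrak m_\xi^2$ on $\bar C$. It is a coherent sheaf on $\mathbb P^n$. For large $d$, the image $f_C$ of $f$ is uniform in $H^0(\mathcal F(d))$. We have $f_C=0$ exactly when $C\subset\operatorname{Sing}f$. Every $Q_P$ with $P\in C$ is a quotient of $\mathcal F$.

Reduction modulo $\mathfrak m_\xi$ gives an exact sequence
$$0\to N\to\mathcal F\to L\to0,$$
where $N$ and $L$ are torsion-free on $\bar C$. Their ranks $(r_N,r_L)$ are $(m-1,1)$ if $C\not\subset V$, and $(\rho,0)$ if $C\subset V$. In both cases $\rho=r_N+2r_L$.

Choose a finite set $\Sigma$ such that $C^\circ=\bar C\setminus\Sigma$ is smooth and lies in a single stratum of $X$. For finite $D\subset C^\circ$, let $\mathcal F_D=\ker(\mathcal F\to\bigoplus_{P\in D}Q_P)$. Then
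$$0\to N(-D)\to\mathcal F_D\to L(-2D)\to0\tag{3}$$
is exact. To check this at $P\in D$, suppose first that $C\not\subset V$. Locally $\mathcal F=\mathcal O_X/\mathcal I_C^2$, and $\mathcal I_C\cap\mathfrak m_P^2=\mathfrak m_P\mathcal I_C$. If instead $C\subset V$, the surjection $N\otimes\kappa(P)\to Q_P$ is an isomorphism, because both sides have dimension $\rho$.

Fix a rational section of $\mathcal O_{\mathbb P^n}(1)$ that is invertible at $\Sigma$ and at $\xi$. We use it to trivialize all twists near $\Sigma$. Let $H$ be its divisor on $C^\circ$; it has degree $\delta$.

### Möbius sums

Let $\mathfrak n$ be an effective divisor on the normalization of $\bar C$, supported over $\Sigma$. Let $G_{\mathfrak n}$ be the ray class group: the divisors on $C^\circ$, modulo those that are divisors of functions congruent to $1$ modulo $\mathfrak n$. The group $G_{\mathfrak n}/\mathbb ZH$ is finite. For $g\in G_{\mathfrak n}$, let $M(g)$ be the sum of $\mu(D)$ over the finite sets $D\subset C^\circ$ of class $g$.

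**Lemma 4.**

1. *For large $j$, $M(g+jH)$ is an exponential polynomial in $j$. Also $M(g)\ll(1+s)^cq^{s/2}$ when $\deg g=s\ge0$.*
2. *If the normalization has genus zero and $\mathfrak n$ has degree at most two over its constant field, then $M(g)\ll(1+s)^c$.*
3. *If in addition $C^\circ$ is an affine line over that field, then $M(g)=0$ for $g$ of large degree.*

*Proof.* For a character $\omega$ of $G_{\mathfrak n}/\mathbb ZH$, let $L(\omega,t)$ be its Euler product over $C^\circ$. By orthogonality, $M(g)$ is the average over $\omega$ of $\bar\omega(g)$ times the coefficient of $t^{\deg g}$ in $1/L(\omega,t)$.

We use Weil's theorem (see [R, Chapter 9]). If $\omega$ is trivial on classes of degree zero, the complete $L$-function is the zeta function with $t$ multiplied by a root of unity. Otherwise it is a polynomial whose degree, computed over the constant field, is $2\cdot\mathrm{genus}-2+\deg(\text{conductor of }\omega)$. In both cases its zeros lie on $|t|=q^{-1/2}$. Removing Euler factors adds zeros only on $|t|=1$. Partial fractions give part 1.

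In part 2 the complete $L$-functions have no zeros. In part 3 every $1/L(\omega,t)$ is a polynomial. ∎

### Twisted probabilities

If $f_C\ne0$, then $C\cap\operatorname{Sing}f$ is finite. Hence, for every $f$,
$$[C^\circ\cap\operatorname{Sing}f=\emptyset]=\sum_{D\subset C^\circ}\mu(D)\big([D\subset\operatorname{Sing}f]-[f_C=0]\big).\tag{4}$$
Define
$$y(D)=[D\subset\operatorname{Sing}f]-[f_C=0]-u_D,\qquad \sigma=\lambda\delta d,\qquad\beta(s)=q^{-\rho\sigma-\max(s-\sigma,0)}.$$

Let $Q$ be a finite quotient of $\mathcal F$ supported on $\Sigma$. Let $N'$ be the image of $N$ in $Q$, and let $L'=Q/N'$. Call $\mathfrak n$ *sufficient* if, near $\Sigma$, its ideal lies in $\mathcal O_{\bar C}$ and annihilates $N'$ and $L'$. Every large enough $\mathfrak n$ is sufficient.

**Lemma 5.** *Let $\psi$ be an additive character of $Q$, let $\mathfrak n$ be sufficient, and let $d$ be large.*

1. *$\mathbb E\big(\psi(f_C)[C^\circ\cap\operatorname{Sing}f=\emptyset]\big)$ is an exponential polynomial in $d$.*
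2. *$\mathbb E\big(\psi(f_C)y(D)\big)$ depends on $D$ only through its class in $G_{\mathfrak n}$, and is $O(\beta(\deg D))$.*

*Proof.* Let $\psi_N=\psi|_{N'}$. If $\psi_N=1$, let $\psi_L$ be the induced character of $L'$; otherwise put $\psi_L=1$. For $\mathcal E\in\{N,L\}$ and a divisor $g$ on $C^\circ$, put
$$S_{\mathcal E}(g)=\sum_{x\in H^0(\mathcal E(g))}\psi_{\mathcal E}(x).$$
Multiplication by a function that is $1$ modulo $\mathfrak n$ preserves the character. So $S_{\mathcal E}$ is a function on $G_{\mathfrak n}$. Finiteness of $G_{\mathfrak n}/\mathbb ZH$, torsion-freeness, Serre vanishing and Riemann–Roch give
$$S_{\mathcal E}(g)=\begin{cases}1,&\deg g<-c,\\ [\psi_{\mathcal E}=1]\,q^{r_{\mathcal E}\deg g+\chi(\mathcal E)},&\deg g>c.\end{cases}\tag{5}$$
Only finitely many classes lie between these ranges.

We claim that
$$S(D):=\sum_{x\in H^0(\mathcal F_D(d))}\psi(x)=S_N(dH-D)\,S_L(dH-2D).\tag{6}$$
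If $H^0(L(dH-2D))=0$, this follows from (3). Otherwise $\deg D\le\delta d/2+c$. Then $H^1(N(dH-D))=0$, and $H^0(N(dH-D))$ maps onto $N'$. If $\psi_N\neq1$, both sides of (6) vanish. If $\psi_N=1$, then (6) follows because (3), twisted by $d$, is exact on global sections.

Put $h=h^0(\mathcal F(d))=(r_N+r_L)\delta d+\chi(N)+\chi(L)$. By (4) and (6), the expectation in part 1 is
$$q^{-h}\sum_{g}\sum_{j\in\mathbb Z}M(g+jH)\Big(S_N\big((d-j)H-g\big)\,S_L\big((d-2j)H-2g\big)-1\Big),$$
where $g$ runs over representatives of $G_{\mathfrak n}/\mathbb ZH$. Fix the parity of $d$, and split the $j$-sum near $0$, $d/2$ and $d$. By Lemma 4 and (5), we obtain boundedly many single terms that are exponential polynomials, together with sums of exponential polynomials over intervals whose endpoints are linear in $d$. Summing these gives an exponential polynomial for each parity. The two parities can be combined using $(-1)^d$. This proves part 1.

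With $s=\deg D$, the expectation in part 2 is
$$q^{-h}(S(D)-1)-[\psi=1]q^{-\rho s}.$$
By (6) it depends only on the class of $D$. We bound it using (5).

- If $s<\sigma-c$, it equals $-q^{-h}$. This is $O(q^{-\rho\sigma})$, since $r_N+r_L\ge\lambda\rho$.
- If $|s-\sigma|\le c$, each term is $O(q^{-\rho\sigma})$.
- If $s>\sigma+c$, then $q^{-\rho s}\le\beta(s)$. If one of $N,L$ is zero, then $S(D)=1$. Otherwise $m\ge2$, $\sigma=\delta d/2$, and $S_L(dH-2D)=1$. In that case $|S(D)-1|\ll q^{(m-1)(\delta d-s)}$, so
$$q^{-h}|S(D)-1|\ll q^{-\rho\sigma-(m-1)(s-\sigma)}\le\beta(s).\qquad∎$$

## 5. Several curves, and the proof of Theorem C

Let $\mathcal A=\{C_1,\dots,C_r\}$, and attach a subscript $i$ to the objects of §4. Write $f_i=f_{C_i}$. Use one finite set $\Sigma\subset\bigcup\bar C_i$, containing all pairwise intersections, and one rational section of $\mathcal O(1)$.

Let $\mathcal F_{\mathcal A}$ be the image of $\mathcal I\to\bigoplus\mathcal F_i$. The cokernel $\mathcal K$ of this map is finite and supported on $\Sigma$. Let $Q_i$ be the image of $\mathcal F_i$ in $\mathcal K\oplus\bigoplus_{P\in\Sigma\cap C_i}Q_P$. Put $\Phi=[\Sigma\cap\operatorname{Sing}f=\emptyset]$.

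By Serre vanishing, for large $d$ the tuple $(f_i)$ is distributed like a tuple of independent uniform sections conditioned on having image zero in $\mathcal K$. That event has probability $1/\#\mathcal K$. Both it and $\Phi$ depend only on the images in $\prod Q_i$. Fourier expansion on this finite group gives constants $c_\psi$, independent of $d$, such that
$$\mathbb E\Big(\Phi\prod_i\varphi_i(f_i)\Big)=\sum_{\psi=(\psi_i)}c_\psi\prod_i\mathbb E\big(\psi_i(f_i)\varphi_i(f_i)\big)\tag{7}$$
for arbitrary functions $\varphi_i$.

Serre vanishing also gives the following fact. For large $d$, the events $P\in\operatorname{Sing}f$ at finitely many fixed points outside $\bigcup\mathcal A$ are independent of each other and of $(f_i)$, and have probabilities $u_P$.

**Meromorphic continuation.** By (7) and Lemma 5, $\pi_d(T)$ is eventually an exponential polynomial for every closed $T\subset X$ of dimension at most one. Isolated points of $T$ only contribute factors $1-u_P$.

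If all bad strata have dimension at most one, Proposition 3 now shows that, for every $A$, the series $\sum\pi_dz^d$ is a rational function plus a function holomorphic on $|z|<q^A$. If some bad stratum has larger dimension, the series is entire by Theorem D, whose proof in §8 uses only §§2–3.

**The expansion.** Assume that no stratum is bad. By (4),
$$[C_i^\circ\cap\operatorname{Sing}f=\emptyset]=\mathfrak S(C_i^\circ)+Y_i,\qquad Y_i=\sum_D\mu(D)y_i(D).$$
For $\mathcal B\subset\mathcal A$, let $\Phi_{\mathcal B}$ be the indicator that no point of $\Sigma\cap\bigcup\mathcal B$ is singular. Multiply the identities above and use the independence just noted. This gives
$$\frac{\pi_d(\bigcup\mathcal A)}{\mathfrak S(\bigcup\mathcal A)}=\sum_{\mathcal B\subset\mathcal A}\frac{\mathbb E(\Phi_{\mathcal B}\prod_{C_i\in\mathcal B}Y_i)}{\mathfrak S(\bigcup\mathcal B)}.$$
The same identity holds for every subfamily. Möbius inversion yields
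$$\eta_d(\mathcal A)=\frac1{\mathfrak S(\bigcup\mathcal A)}\sum_{D_i\subset C_i^\circ}K(D_1,\dots,D_r)\prod_i\mu(D_i),\qquad K=\mathbb E\Big(\Phi\prod_iy_i(D_i)\Big).\tag{8}$$

By (7) and Lemma 5, $K$ depends only on the ray classes of the $D_i$, and $K\ll\prod_i\beta_i(\deg D_i)$. Group (8) by classes and apply Lemma 4. There are boundedly many classes of each degree, and
$$\sum_{s\ge0}(1+s)^cq^{s/2}\beta(s)=\tilde O(q^{-(\rho-1/2)\sigma}).$$
Hence $\eta_d(\mathcal A)=\tilde O(q^{-w(\mathcal A)d})$. It is eventually an exponential polynomial by its definition.

Finally, take $B$ in Proposition 3 so large that $T$ contains every curve with $w(\{C\})<A$. Then $\pi_d/\mathfrak S(X)=\sum\eta_d(\mathcal A)+O(q^{-Ad})$, summed over all sets of curves contained in $T$. Discarding the terms with $w(\mathcal A)\ge A$ proves Theorem C. ∎

## 6. Lines, and the proof of Theorem A

For curves of low degree we need to know that $K$ depends on coarser classes. Keep the notation of §5, and give $\bar T=\bigcup\bar C_i$ its reduced structure.

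**Lemma 6.** *Fix $\Sigma'\subset\Sigma\cap X$, let $d$ be large, and let $D=\bigcup D_i$ with $D_i\subset C_i^\circ$. Suppose that $r=1$, or that $\deg D_i\le\delta_id-c$ for all $i$, where $c$ is a large enough constant. Then $\Pr(\Sigma'\cup D\subset\operatorname{Sing}f)$ depends on $D$ only through the line bundle $\mathcal O_{\bar T}(D)$.*

*Proof.* Let $\mathcal G=\ker(\mathcal F_{\mathcal A}\to\bigoplus_{P\in\Sigma'}Q_P)$. Put $N=\mathcal G\cap\bigoplus N_i$ and $L=\mathcal G/N$. These are $\mathcal O_{\bar T}$-modules. The probability is $q^{h^0(\mathcal G_D(d))-h^0(\mathcal F_{\mathcal A}(d))}$, and (3) holds with $\mathcal G$ in place of $\mathcal F$.

The sheaf $N$ contains $\bigoplus(N\cap N_i)$ with finite colength. Therefore $H^1(N(d)(-D))=0$ when all $\deg D_i\le\delta_id-c$. If $r=1$ and this inequality fails, then $H^0(L(d)(-2D))=0$. In either case
$$h^0(\mathcal G_D(d))=h^0(N(d)(-D))+h^0(L(d)(-2D)),\tag{9}$$
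and the right side depends only on $\mathcal O_{\bar T}(D)$. ∎

Since $\Phi=\sum_{\Sigma'}\mu(\Sigma')[\Sigma'\subset\operatorname{Sing}f]$, it follows that for a single curve $K(D)$ depends only on the class of $D$ in $\operatorname{Pic}\bar C$.

**Upper bound.** If $\deg C=1$, then $K(D)$ depends only on $\deg D$. Apply part 2 of Lemma 4, with $\mathfrak n=0$, to (8). This gives $\eta_d(\{C\})=\tilde O(q^{-\rho_C\lambda_Cd})$. By (1) and Theorem C,
$$\frac{\pi_d}{\mathfrak S(X)}=1+\sum_{\deg C=1}\eta_d(\{C\})+\tilde O(q^{-3\theta d/2}).\tag{10}$$
Since $\rho_C\lambda_C\ge\theta$, the first assertion follows.

**Exactly $\ell$ singular points.** For a set $S$ of closed points with $\deg S=\ell$, define $Z'$ by the ideal $\ker(\mathcal I\to\bigoplus_{P\in S}Q_P)$. For large $d$, $\Pr(\operatorname{Sing}f=S)$ is $u_S$ times the smoothness probability for the pair $(X\setminus S,Z')$. This pair has no bad strata and has the same $\theta$. Thus
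$$\Pr(\operatorname{Sing}f=S)=u_S\,\mathfrak S(X\setminus S)+\tilde O(q^{-\theta d}).$$
Sum over the finitely many such $S$.

**Optimality.** Let $C$ have degree one and lie in a single stratum. We evaluate (4), using $\sum_D\mu(D)t^{\deg D}=1/Z_C(t)$. If $C\cong\mathbb P^1$, this series is $(1-t)(1-qt)$, and $\eta_d(\{C\})=0$ for large $d$. If $C\cong\mathbb A^1$, the series is $1-qt$, and
$$\eta_d(\{C\})=\frac{(q-1)\,q^{-h^0(\mathcal F(d))}}{1-q^{1-\rho}}.\tag{11}$$

For a line in $\mathbb P^m$ with $Z=\emptyset$, we have $N=\mathcal O(-1)^{m-1}$ and $L=\mathcal O$. Hence $h^0(\mathcal F(d))=md+1$, and (9) gives
$$\Pr(D\subset\operatorname{Sing}f)=q^{-\min(2s,d+1)-(m-1)\min(s,d)},\qquad s=\deg D.$$

*Affine space.* There are $q^{m-1}(q^m-1)/(q-1)$ lines in $\mathbb A^m$. For $X=\mathbb A^m$ and $Z=\emptyset$, Theorem C and (11) therefore give
$$\pi_d=(1-q^{-1})(1+q^{2m-2-md})+\tilde O(q^{-(m+1/2)d}).$$
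This proves optimality for $m=1$.

*The case $\theta=(m+1)/2$, $m\ge2$.* Let $X$ be $\mathbb P^m$ minus two rational points, and let $Z=\emptyset$. The line $C$ through these points has $1/Z_C(t)=1+(1-q)\sum_{s\ge1}t^s$. Consequently
$$\pi_d(C)-\mathfrak S(C)=(1-q)\sum_{(d+1)/2<s\le d}q^{-(m+1)s}(q^{2s-d-1}-1)+O(dq^{-md}).$$
This has absolute value $\gg q^{-(m+1)d/2}$. Every other line contributes $O(q^{-md})$ to (10).

*The remaining values.* These are the integers $\theta$ with $2\le\theta<(m+1)/2$. Take $X=\mathbb A^m$, with coordinates $(x,y,z)\in\mathbb A^1\times\mathbb A^\theta\times\mathbb A^{m-\theta-1}$. Let $Z$ be the closure of the scheme defined by $(y)+(z)^2$. Then $V$ is supported on a line, along which $\rho=\theta$. By (11), this line contributes $\asymp q^{-\theta d}$ to (10). The other lines contribute $\tilde O(q^{-(m+1)d/2})$. This proves Theorem A. ∎

## 7. Proof of Theorem B

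Now $X$ is projective and $Z=\emptyset$, so $w(\mathcal A)$ is $(2m+1)/4$ times the total degree of $\mathcal A$.

### Total degree one or two

We show that $\eta_d(\mathcal A)=0$ for large $d$.

A single curve $C$ of degree at most two is a line, a smooth conic, or a pair of conjugate lines. In each case a line bundle on $C$ is determined by its degree. There is also a closed point $O$, the node if there is one, such that $C\setminus O$ is an affine line over $\mathbb F_q$ or $\mathbb F_{q^2}$. Take $\Sigma=\{O\}$. By Lemma 6, $K$ depends only on $\deg D$.

For two lines meeting at $O$, take $\Sigma=\{O\}$. Then $\mathcal K=\mathcal O_X/(\mathcal I_{C_1}^2+\mathcal I_{C_2}^2)$. Choose a local function that vanishes on $C_2$ and restricts to a uniformizer of $C_1$ at $O$. Its square annihilates $\mathcal K$ and $Q_O$. So $2O$ is a sufficient modulus for $C_1$, and likewise for $C_2$.

For two disjoint lines, let $\Sigma$ consist of one rational point $O_i$ on each. Then $\mathcal K=0$, and $2O_i$ is sufficient.

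In every case, part 3 of Lemma 4 reduces (8) to tuples $(D_i)$ of bounded degree. Each $C_i$ meets $\Sigma$, so $\Phi\cdot[f_i=0]=0$. Thus
$$K=\mathbb E\Big(\Phi\prod_i([D_i\subset\operatorname{Sing}f]-u_{D_i})\Big).$$
For large $d$ this vanishes, by independence at finitely many points. Theorem C now gives the first assertion of Theorem B.

### Total degree three

Assume $m\ge2$. Let $K^\flat$ be obtained from $K$ by omitting the terms $[f_i=0]$ from the $y_i$. We claim that
$$\eta_d(\mathcal A)=\frac1{\mathfrak S(\bigcup\mathcal A)}\sum_{\deg D_i\le\delta_id-c}K^\flat(D_1,\dots,D_r)\prod_i\mu(D_i)+\tilde O(q^{-(6m+4)d/4}).\tag{12}$$

To see this, factor (8) using (7), and group by ray classes as before. A curve of degree $\delta$ contributes a factor $\tilde O(q^{-(2m+1)\delta d/4})$. The part of this factor with $s>\delta d-c$ is $\tilde O(q^{-(2m+2)\delta d/4})$.

In the remaining range, omitting $[f_C=0]$ changes each twisted expectation by the constant $q^{-h}\asymp q^{-m\delta d}$. By Lemma 4 this changes the factor by $\tilde O(q^{-(m-1/2)\delta d})$. As $m\ge2$, this too is $\tilde O(q^{-(2m+2)\delta d/4})$, and (12) follows.

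Moreover, $q^{-m\delta d}\le\beta(s)$ for $s\le\delta d$. So we still have $K^\flat\ll\prod_i\beta_i(\deg D_i)$ in the range of (12).

Suppose that $\bar T=\bigcup\mathcal A$ is not a smooth plane cubic. Geometrically it is a twisted cubic, an irreducible singular plane cubic, a line and a smooth conic, or three lines. Every geometric component of its normalization is rational, and the conductor of $\bar T$ has degree at most two on each. For the first two types that degree is $0$ and $2$ respectively. For the reducible types, the conductor on a component is its scheme-theoretic intersection with the union of the others. This is the intersection of a line with a reduced curve of degree two. Such a curve is cut out by quadrics, so the intersection has length at most two.

A tuple of rational functions congruent to $1$ modulo the conductor is a unit of $\mathcal O_{\bar T}$ at the singular points. Hence the ray classes of the $D_i$ modulo the conductor determine the line bundle of each partial union of the $D_i$. By Lemma 6 they determine $K^\flat$. Part 2 of Lemma 4 then bounds the sum in (12) by $\tilde O(q^{-3(m+1)d/2})$, which is absorbed by the error term.

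For a smooth plane cubic $E$, take $\Sigma=\emptyset$. Equation (9) and Riemann–Roch give, in the range of (12),
$$K^\flat(D)=q^{-(m+1)s}\big(q^{h^1(\mathcal O_E(dH-2D))}-1\big),\qquad s=\deg D.$$
This $h^1$ is $0$ if $2s<3d$, and is $2s-3d$ if $2s>3d$. If $2s=3d$, it is $1$ on exactly $\#\mathrm{Pic}^0(E)[2]$ classes and $0$ on the others.

Unramified characters that are nontrivial on $\mathrm{Pic}^0(E)$ have $L$-function $1$. Therefore $M(g)=M_E(s)/\#\mathrm{Pic}^0(E)$ whenever $\deg g=s\ge1$. Extending the sum in (12) to all $s$ costs $\tilde O(q^{-3(m-1/2)d})$, which is within the error term. Families of total degree at least four have $w\ge2m+1$. Theorem C now gives the stated formula.

### Non-vanishing for projective space

Let $X=\mathbb P^m$, $d=2j+1$ and $s_0=3j+2$. The secondary term is an exponential polynomial in $j$. Its bases are the numbers $(\alpha q^{-m-1})^3$, where $\alpha$ runs over the Frobenius eigenvalues of the cubics. All of these satisfy $|\alpha|=\sqrt q$.

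If $E$ has distinct eigenvalues $\alpha,\bar\alpha$, then $M_E(s)=-\#E(\mathbb F_q)(\alpha^s-\bar\alpha^s)/(\alpha-\bar\alpha)$ for $s\ge1$. Summing two geometric series, the $\alpha$-part of its contribution is
$$-\frac{\zeta_E(m+1)\,\#E(\mathbb F_q)}{\alpha-\bar\alpha}\cdot\frac{(q-1)(1+\alpha q^{-m})}{(1-\alpha q^{1-m})(1-\alpha q^{-1-m})}\,(\alpha q^{-m-1})^{s_0}.$$
This is nonzero and depends only on $\alpha$. It remains to find an eigenvalue $\alpha$ such that neither of $e^{\pm2\pi i/3}\alpha$ is an eigenvalue.

Choose $a\in\{1,2\}$, prime to $p$, such that $3(4q-a^2)$ is not a square. For even $q$, take $a=1$; the number is $5$ modulo $8$. For odd $q$, the numbers $12q-3$ and $12q-12$ differ by $9$ and exceed $16$, so they are not both squares.

Every integer prime to $p$ of absolute value at most $2\sqrt q$ is the trace of an elliptic curve over $\mathbb F_q$ [Wa, Theorem 4.1]. Take such a curve with trace $a$, embedded as a plane cubic, and let $\alpha$ be an eigenvalue. The numbers $2\operatorname{Re}(e^{\pm2\pi i/3}\alpha)$ are $\frac12\big(-a\pm\sqrt{3(4q-a^2)}\big)$. They are irrational, so they are not traces.

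Thus the secondary term, multiplied by $q^{(6m+3)d/4}$, is a nonzero exponential polynomial in $j$ with bases of absolute value one. Such a sequence does not tend to zero. ∎

## 8. Proof of Theorem D

**Upper bound.** A bad stratum lies in $V$. Choose $U$ from Lemma 1 with $\dim U=k\ge\rho$; here $b=1$. After shrinking, assume $U=\bar U\setminus\{h_0=0\}$ for a fixed form $h_0$.

Let $R_t$ be the space of restrictions to $U$ of polynomials of degree at most $t$, so $\dim R_t\asymp t^k$. Call a closed set $W\subset U$ *$\varepsilon$-dense* if no nonzero element of $R_{\varepsilon d}$ vanishes on it. Such a set is nonempty. Put $W_i=U\cap\{F_1=\dots=F_i=0\}$.

*Claim.* For $0<\varepsilon\le1/2$ there are $\varepsilon',\gamma>0$ with the following property. Fix $i\le\rho$, and fix $a,g_1,\dots,g_{i-1}$ such that $W_{i-1}$ is $\varepsilon$-dense. Then, for large $d$, the set $W_i$ is $\varepsilon'$-dense with probability at least $1-\exp(-\gamma d^k)$.

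The set $W_0=U$ is $\frac12$-dense. Applying the claim $\rho$ times proves the upper bound.

To prove the claim, note that every component of $W_{i-1}$ has dimension at least $k-i+1\ge1$. By Bézout's inequality, the sum of their degrees is $O(d^{k-1})$.

Let $\varepsilon'\le\varepsilon/2$, and fix a nonzero $h\in R_{\varepsilon'd}$. Let $W'$ be the union of the components of $W_{i-1}$ on which $h$ does not vanish identically. If $h'$ vanishes on $W'$, then $hh'$ vanishes on $W_{i-1}$. Since $U$ is integral, $W'$ is therefore $\varepsilon/2$-dense. Hence $F_i|_{W'}$ equals any prescribed function with probability at most $q^{-\dim R_{\varepsilon d/2}}$.

We count the possible restrictions $F_i|_{W'}$ when $h$ vanishes on $W_i$. Homogenize $h$, and homogenize $F_i$ to a fixed degree $d+O(1)$. For each component $Y$ of $W'$, the divisor of $F_i$ on the normalization of $\bar Y$ is effective, has degree $O(d\deg Y)$, and is supported on the divisor of $hh_0$.

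Over all $Y$, there are $O(\varepsilon'd^k)$ available prime divisors, and their multiplicities sum to $O(d^k)$. The usual binomial estimate bounds the number of choices of divisors by
$$\exp\big(O(\varepsilon'\log(1/\varepsilon')\,d^k)\big).$$
A divisor determines $F_i|_Y$ up to an element of the constant field of the normalization, which has at most $q^{\deg Y}$ elements. This gives a further factor $\exp(O(d^{k-1}))$.

There are $\exp(O(\varepsilon'd^k))$ choices of $h$. So the probability that $W_i$ is not $\varepsilon'$-dense is at most
$$\exp\big(O(\varepsilon'\log(1/\varepsilon')\,d^k+d^{k-1})\big)\,q^{-\dim R_{\varepsilon d/2}}.$$
For large $d$, the implied constants are independent of $\varepsilon'$. Taking $\varepsilon'$ small proves the claim.

**Optimality.** Let $X=\mathbb A^m$, with coordinates $(x,y,z)\in\mathbb A^k\times\mathbb A^1\times\mathbb A^{m-k-1}$. Let $Z$ be the closure of the scheme defined by $(y)+(z)^2$. Then $V=V_{m-1}$ is a bad stratum of dimension $k$.

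Let $I'_d$ be the space of polynomials of degree at most $d$ in $(y,z)^2$. It has codimension $O(d^k)$ in $I_d$, and every member of the coset $y+I'_d$ is nonsingular along $V$.

On $X\setminus V$, the proofs of Lemma 1 and Proposition 3 apply to a uniform member of this coset, since they use only translation by $I'_d$. Run the latter proof with $T=\emptyset$ and $r=\lfloor d/(4p)\rfloor$, replacing Lemma 2 by the elementary bound $h_D(t)\ge\min(\deg D,t+1)$. It shows that the proportion of the coset that is nonsingular off $V$ tends to $\zeta_{X\setminus V}(m+1)^{-1}>0$. Hence $\pi_d\ge\exp(-O(d^k))$. ∎
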